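\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Int}{\mathcal{I}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item{\bf Proof.}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Counting the intervals of the Tamari lattices\\ by removing a leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Chapoton's formula for the number of
  intervals in the Tamari lattices. We label the leaves, give each of
  them a degree, and count the intervals with prescribed degrees by
  removing a leaf of degree one, as in the inductive proof of Cayley's
  formula. The number of new intervals is then deduced.
\end{abstract}

\section{Introduction}

The Tamari lattices order the bracketings of a product by allowing the
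associative law to be used in one direction only. Chapoton
\cite{chapoton} proved that their intervals are counted by a product
formula, the one found by Tutte \cite{tutte} for planar triangulations.

Our main purpose is to derive this formula directly from the definition
of the order. The proof consists of one operation, which inserts a leaf
in an interval, and one induction, which rests on the identity
$(d+1)\binom{d}{2}=(d-1)\binom{d+1}{2}$. It quotes no earlier result
beyond the binomial series. As a complement, we deduce in the last
section the second formula of \cite{chapoton}, for the new intervals.

The earlier proofs that we know are of two kinds. Those of the first
kind obtain an equation with a catalytic variable
\cite{chapoton,bfp,chatelpons,bcp,blm}. It is solved by guessing and
checking, or by the quadratic method and its extensions, and the
coefficients of an algebraic series must then be extracted. Those of the
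second kind are bijective. Bernardi and Bonichon \cite{bb} map intervals
to triangulations. Fang, Fusy and Nadeau \cite{ffn} compare trees by their
bracket vectors, encode intervals by meandering trees, and identify
these, through a planar closure, with the blossoming trees of Poulalhon
and Schaeffer \cite{ps}, which are then counted. The proof below needs
no functional equation, no Lagrange inversion, no criterion for comparing
two trees and no auxiliary family of objects.

The closest work is \cite{ffn}. Our degrees are the vertex degrees of
its meandering trees, our insertion was found by adding a pendant vertex
to such a tree, and formula (\ref{bydegrees}) below could also be
extracted from its bijection. The contribution here is to see that the
count can be done on the two binary trees themselves, so that the
bijection is not needed. On a single binary tree, the insertion of a
leaf is due to R\'emy \cite{remy}. On intervals, the case where the new
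leaf is the leftmost one is Chapoton's operation $\mathsf{Y}*_s J$. The
induction follows the classical count of labelled trees with given
degrees \cite{berge}.

\section{The Tamari lattices}

Let $X$ be a finite nonempty set of letters. A \textbf{tree on $X$} is a
plane binary tree whose leaves are labelled bijectively by $X$. We write
it as a bracketed product: it is either a letter, or the product $AB$ of
a \textbf{left factor} $A$ and a \textbf{right factor} $B$. A
\textbf{subtree} consists of a vertex and all its descendants. The
leaves and the whole tree are subtrees. If $|X|=n+1$, exactly $n$
subtrees are products.

A \textbf{rotation} replaces a subtree $P(QR)$ by $(PQ)R$. We write
$S\leq T$ if $T$ is obtained from $S$ by a sequence of rotations,
possibly empty, and we then call the pair $[S,T]$ an \textbf{interval on
$X$}. Forgetting the labels gives the Tamari lattice $Y_n$, whose set of
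intervals is denoted by $\Int_n$. Rotations keep the letters in the same
order, so there are $(n+1)!\,|\Int_n|$ intervals on $X$.

\subsection{Sites and degrees}

A \textbf{site} of $[S,T]$ is a subtree of $S$ or a subtree of $T$, the
two kinds being regarded as distinct. A site in $S$ \textbf{belongs} to
its first letter, and a site in $T$ belongs to its last letter. The
\textbf{degree} of a letter is the number of sites that belong to it and
are products. Thus
\begin{itemize}
\item exactly $d+2$ sites belong to a letter of degree $d$, since the
  letter itself is a site in $S$ and a site in $T$;
\item the sum of the degrees is $2n$.
\end{itemize}
For example, in $[\,p(qr),(pq)r\,]$, the products in $S$ begin with $p$
and $q$, and those in $T$ end with $q$ and $r$. The letters $p,q,r$ have
degrees $1,2,1$.

The left-right reflection $T\mapsto\overline{T}$ reverses the order. So
$[S,T]\mapsto[\overline{T},\overline{S}]$ is an involution on the
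intervals on $X$. It exchanges the two kinds of sites, and each site
still belongs to the same letter.

\section{Enumeration of intervals}

The numbers $|\Int_n|$, for $n\geq1$, begin with $1,3,13,68,399,2530$.

\begin{theorem}[Chapoton]
  \label{main}
  For every $n\geq 1$,
  \begin{equation}
    |\Int_n|=\frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!}.
  \end{equation}
\end{theorem}

\begin{proof}
  Let $|X|=n+1$. We show in Sections \ref{insertion} to \ref{induction}
  that all degrees are positive and that, for any positive integers
  $(d_a)_{a\in X}$ with sum $2n$, the number of intervals on $X$ with
  these degrees is
  \begin{equation}
    \label{bydegrees}
    2\,(n-1)!\,\prod_{a\in X}\binom{d_a+1}{2}.
  \end{equation}
  Since $\sum_{d\geq1}\binom{d+1}{2}t^{d-1}=(1-t)^{-3}$ and
  $\sum_a(d_a-1)=n-1$, summing over the degrees gives
  \[
    (n+1)!\,|\Int_n|=2\,(n-1)!\;[t^{n-1}]\,(1-t)^{-3(n+1)}
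    =2\,(n-1)!\binom{4n+1}{n-1}=\frac{2\,(4n+1)!}{(3n+2)!}.
  \]
\end{proof}

\section{Deletion and insertion of a leaf}
\label{insertion}

To \textbf{delete} a letter $x$ from a tree $T$ with at least two
leaves, replace the subtree $Ax$ or $xA$ by $A$. Call the result $T-x$.

\begin{lemma}
  \label{delete}
  If $S\leq T$, then $S-x\leq T-x$.
\end{lemma}

\begin{proof}
  After the deletion, a rotation $P(QR)\to(PQ)R$ becomes an equality if
  one of $P,Q,R$ is the leaf $x$, and remains a rotation otherwise.
\end{proof}

Now let $T$ be a tree on $X$ and fix a letter $x\notin X$. For a subtree
$A$ of $T$, let $T[Ax]$ be the tree obtained by replacing $A$ with $Ax$.
The subtrees of $T$ that end with a given letter $b$ are nested. The
largest one, $M_b(T)$, is the only one that is not a right factor. Put
$T^b=T[M_b(T)\,x]$.

\begin{lemma}
  \label{insert}
  If $S\leq T$ and $A$ is a subtree of $S$ ending with $b$, then
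  $S[Ax]\leq S^b\leq T^b$.
\end{lemma}

\begin{proof}
  If $A$ is the right factor of a subtree $BA$, the rotation
  $B(Ax)\to(BA)x$ turns $S[Ax]$ into $S[(BA)x]$. Repeating this gives
  the first inequality.

  For the second, we may assume that $T$ comes from $S$ by one rotation
  $P(QR)\to(PQ)R$. If $M_b(S)=Q$, then $M_b(T)=PQ$, and two rotations
  lead from $S^b$ to $T^b$:
  \[
    P((Qx)R)\ \to\ (P(Qx))R\ \to\ ((PQ)x)R.
  \]
  Otherwise $M_b(S)$ is neither $Q$ nor the right factor $QR$. It lies
  within one of $P,Q,R$, or contains the rotated subtree, or is disjoint
  from it. After the rotation it still ends with $b$ and is still not a
  right factor, so it has become $M_b(T)$. The same rotation therefore
  turns $S^b$ into $T^b$.
\end{proof}

\section{Description of the leaves of degree one}

\begin{lemma}
  \label{positive}
  In an interval with at least two letters, every degree is positive.
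\end{lemma}

\begin{proof}
  If a letter is a left factor in $S$, it begins a product in $S$.
  Otherwise it is a right factor in $S$. A leaf that is a right factor
  remains one under rotation, so this letter ends a product in $T$.
\end{proof}

\begin{proposition}
  \label{bijection}
  Let $x\notin X$. The intervals on $X\cup\{x\}$ in which $x$ has degree
  one are in bijection with the intervals on $X$ with a marked site. If
  the marked site belongs to $a$, inserting $x$ raises the degree of $a$
  by one and leaves the other degrees on $X$ unchanged.
\end{proposition}

\begin{proof}
  We match the marked sites in the lower tree with the intervals where
  the only product belonging to $x$ is in the upper tree. Reflection
  gives the other half of the bijection.

  Let $[S,T]$ be an interval on $X$ and $A$ a subtree of $S$, with first
  letter $a$ and last letter $b$. Put $M=M_b(T)$ and
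  \[
    S'=S[Ax],\qquad T'=T[Mx].
  \]
  This is an interval by Lemma \ref{insert}. In the lower tree, the old
  products keep their first letters, and the new product $Ax$ belongs to
  $a$. In the upper tree, the old products keep their last letters,
  because $M$ is not a right factor, and the new product $Mx$ belongs to
  $x$. So the degrees are as claimed.

  Conversely, let $[S',T']$ be an interval where the only product
  belonging to $x$ is in $T'$. As $x$ begins no product of $S'$, it is
  the right factor of a subtree $Ax$ of $S'$. As it ends exactly one
  product of $T'$, it is the right factor of a subtree $Mx$ of $T'$, and
  $Mx$ is not a right factor. By Lemma \ref{delete}, $S=S'-x$ and
  $T=T'-x$ form an interval. Both $A$ and $M$ end with the letter $b$
  that precedes $x$, and $M$ is not a right factor in $T$, so
  $M=M_b(T)$. Hence $[S',T']$ comes from $[S,T]$ with the marked site
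  $A$, and these data are determined by $[S',T']$.
\end{proof}

For example, marking the leaf $q$ in the lower tree of
$[\,p(qr),(pq)r\,]$ gives $[\,p((qx)r),((pq)x)r\,]$, where $p,q,x,r$
have degrees $1,3,1,1$.

\section{Induction on the number of leaves}
\label{induction}

\begin{proposition}
  Let $|X|=n+1\geq2$ and let $d=(d_a)_{a\in X}$ be positive integers
  with sum $2n$. The number $C(d)$ of intervals on $X$ with degrees $d$
  is given by (\ref{bydegrees}).
\end{proposition}

\begin{proof}
  For $n=1$ there are two intervals, $[pq,pq]$ and $[qp,qp]$, both with
  degrees $1,1$, as required.

  Let $n\geq2$. Since $2n<2(n+1)$, we can fix a letter $x$ with $d_x=1$.
  For $a\neq x$, let $d^{(a)}$ be obtained from $d$ by omitting $d_x$
  and lowering $d_a$ by one. In an interval with degrees $d^{(a)}$,
  exactly $d_a+1$ sites belong to $a$. So Proposition \ref{bijection}
  gives
  \[
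    C(d)=\sum_{a\neq x}(d_a+1)\,C(d^{(a)}).
  \]
  The terms with $d_a=1$ vanish by Lemma \ref{positive}. To the others
  we apply the induction hypothesis and the identity
  $(d_a+1)\binom{d_a}{2}=(d_a-1)\binom{d_a+1}{2}$. As
  $\binom{d_x+1}{2}=1$, we obtain
  \[
    C(d)=2\,(n-2)!\,\prod_{b\in X}\binom{d_b+1}{2}\cdot
    \sum_{a\in X}(d_a-1).
  \]
  The last sum equals $n-1$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Enumeration of new intervals}

In this complementary section the trees are unlabelled, and $\Int_0$
consists of the interval with one leaf.

To \textbf{graft} an interval onto a leaf of another, substitute its
lower and upper trees for that leaf in the lower and upper trees of the
other. The result is an interval, as one can perform the two sequences
of rotations one after the other. An interval with at least two leaves
is \textbf{new} \cite{chapoton} if it is not obtained by grafting from
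two intervals having at least two leaves each. Let $N_n$ be the number
of new intervals in $Y_n$.

\begin{theorem}[Chapoton]
  For every $n\geq2$,
  \begin{equation}
    N_n=3\,\frac{2^{n-2}\,(2n-2)!}{(n-1)!\,(n+1)!}.
  \end{equation}
\end{theorem}

\begin{proof}
  Call \textbf{block} of $[S,T]$ a set of leaves which is the leaf set
  both of a subtree of $S$ and of a subtree of $T$. By Lemma
  \ref{delete}, restricting to a block gives an interval (delete the
  leaves outside it), and so does contracting it (delete all its leaves
  but one). Hence an interval with at least two leaves is new exactly
  when its proper blocks are single leaves.

  Two blocks are nested or disjoint, so the maximal proper blocks of an
  interval with at least two leaves partition the leaves. Contracting
  them gives a new interval. Conversely, if an arbitrary interval is
  grafted onto each leaf of a new interval, the grafted intervals give
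  the maximal proper blocks of the result. This is a one-step form of
  Chapoton's decomposition into new intervals. It shows that the series
  $F=\sum_{n\geq0}|\Int_n|\,t^{n+1}$ and
  $\nu(z)=\sum_{n\geq1}N_n\,z^{n+1}$ satisfy
  \begin{equation}
    \label{substitution}
    F=t+\nu(F).
  \end{equation}

  We use the classical expansion \cite[\S5.4]{gkp}: if $G$ is the power
  series with $G=1+tG^k$, then
  $G^r=\sum_{n\geq0}\frac{r}{kn+r}\binom{kn+r}{n}t^n$ for positive
  integers $k,r$. For $k=4$ and $r=2$, Theorem \ref{main} becomes
  $dF/dt=G^2$. Put $u=1-1/G$, so that $t=u(1-u)^3$. Then
  \[
    \frac{dF}{du}=\frac{1}{(1-u)^2}\,\frac{dt}{du}=1-4u,
    \qquad\text{hence}\qquad F=u-2u^2.
  \]
  Differentiating (\ref{substitution}) with respect to $F$ gives
  \[
    \nu'(F)=1-(1-u)^2=\frac{3u+F}{2}.
  \]
  Finally, $u=F+2u^2$ is solved by
  $u=\sum_{n\geq1}2^{n-1}c_{n-1}F^n$, where
  $c_m=\frac{1}{m+1}\binom{2m}{m}$ is the Catalan number. Therefore
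  $(n+1)N_n=3\cdot2^{n-2}c_{n-1}$ for $n\geq2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{berge}
Claude Berge.
\newblock {\em Principles of Combinatorics}.
\newblock Academic Press, 1971.

\bibitem{bb}
Olivier Bernardi and Nicolas Bonichon.
\newblock Intervals in Catalan lattices and realizers of triangulations.
\newblock {\em J. Combin. Theory Ser. A}, 116(1):55--75, 2009.

\bibitem{bcp}
Alin Bostan, Fr\'ed\'eric Chyzak and Vincent Pilaud.
\newblock Refined product formulas for Tamari intervals.
\newblock {\em Electron. J. Combin.}, 33(1):P1.62, 2026.

\bibitem{bfp}
Mireille Bousquet-M\'elou, \'Eric Fusy and Louis-Fran\c{c}ois
Pr\'eville-Ratelle.
\newblock The number of intervals in the $m$-Tamari lattices.
\newblock {\em Electron. J. Combin.}, 18(2):P31, 2011.

\bibitem{blm}
Amanda Burcroff, Kyungyong Lee and Lang Mou.
\newblock Bijecting $m$-Tamari intervals, trees, and tight gradings.
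\newblock arXiv:2611.10154.

\bibitem{chapoton}
Fr\'ed\'eric Chapoton.
\newblock Sur le nombre d'intervalles dans les treillis de Tamari.
\newblock {\em S\'em. Lothar. Combin.}, 55:B55f, 2006.

\bibitem{chatelpons}
Gr\'egory Ch\^atel and Viviane Pons.
\newblock Counting smaller elements in the Tamari and $m$-Tamari lattices.
\newblock {\em J. Combin. Theory Ser. A}, 134:58--97, 2015.

\bibitem{ffn}
Wenjie Fang, \'Eric Fusy and Philippe Nadeau.
\newblock Tamari intervals and blossoming trees.
\newblock arXiv:2312.13159.

\bibitem{gkp}
Ronald Graham, Donald Knuth and Oren Patashnik.
\newblock {\em Concrete Mathematics}.
\newblock Addison-Wesley, second edition, 1994.

\bibitem{ps}
Dominique Poulalhon and Gilles Schaeffer.
\newblock Optimal coding and sampling of triangulations.
\newblock {\em Algorithmica}, 46:505--527, 2006.

\bibitem{remy}
Jean-Luc R\'emy.
\newblock Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires
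et son application \`a leur g\'en\'eration al\'eatoire.
\newblock {\em RAIRO Inform. Th\'eor.}, 19(2):179--195, 1985.

\bibitem{tutte}
William T. Tutte.
\newblock A census of planar triangulations.
\newblock {\em Canad. J. Math.}, 14:21--38, 1962.

\end{thebibliography}

\end{document}
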